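# Noncommutative effective LQC: exact (pre-)inflationary dynamics and a sharp threshold for singularity resolution

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine exactly how flat effective loop quantum cosmology depends on a momentum-sector noncommutativity parameter $\theta$. For a self-interacting inflaton this question had been studied only numerically. For every potential, the connection, the inflaton and the energy density evolve exactly as for $\theta=0$, and the volume follows from one quadrature. Singularity resolution, previously believed to be automatic, turns out to be conditional, and we give a necessary and sufficient criterion for it. Let $V_B$ be the volume at maximal density. For all nonnegative convex potentials and for the Starobinsky potential, every solution with $|\theta|\le0.475\sqrt{12\pi G}\,V_B$ is nonsingular. For a light quadratic inflaton the optimal constant tends to $2/\pi$, and we locate it to within $0.4\%$ for the usual mass. We also bound the change in the number of e-folds, uniformly in the initial data, and show that the probability of inflation is unchanged.

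## I. Introduction

Loop quantum gravity and string theory both suggest that smooth spacetime is only an approximation. In cosmology, the first leads to loop quantum cosmology (LQC), where a bounce replaces the big bang [1]. The second has motivated models with noncommuting minisuperspace variables [2]. A simple way to combine the two is to deform the bracket between the volume and the scalar field momentum in effective LQC. This was done for a free field in [3,4], and a potential was added in [5].

Díaz-Barrón, Espinoza-García, Pérez-Payán and Socorro [6] integrated this model numerically for a quadratic potential and selected initial data. They concluded that its early universe broadly resembles that of standard LQC, with a single bounce but with $\theta$-dependent stages and e-fold numbers. Mohammadi [7] treated the modified model mLQC-I and found a slight $\theta$-dependence of the connection and the inflaton. The Starobinsky potential was studied in [7,8], and in the kinetically dominated runs of [8] the connection and the density were observed not to depend on $\theta$. All of these results are numerical. References [5,6,8] also argue that the volume can never vanish, and [5] leaves open whether inflation is generic.

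Here we replace this numerical comparison by exact statements covering all data at maximal density. The resemblance to standard LQC is an identity for the inflaton (Theorem 1). The volume, however, can vanish in finite time (Theorem 2). It cannot do so below an explicit threshold, which is asymptotically sharp for a light quadratic inflaton (Theorem 3). Below the threshold, the effect of $\theta$ on the expansion decays as the inverse volume (Theorem 4).

### A. Basics of effective LQC

Let $V=a^3$ be the volume, $\beta$ the connection variable, and $\phi$ a scalar field with momentum $p$ and potential $U\in C^2(\mathbb R)$. With unit lapse, the Hamiltonian constraint is

$$\mathcal H=-V g(\beta)+\frac{p^2}{2V}+VU(\phi)=0,\tag{1}$$

and the nonzero brackets are $\{\beta,V\}=4\pi G\gamma$ and $\{\phi,p\}=1$. Standard LQC has

$$g=\rho_c\sin^2\lambda\beta,\qquad \rho_c=\frac{3}{8\pi G\gamma^2\lambda^2}\simeq0.41\,\rho_{\rm Pl},\tag{2}$$

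where $\gamma$ is the Barbero–Immirzi parameter and $\lambda^2$ the area gap. The models mLQC-I and mLQC-II [9] correspond to other smooth functions $g$.

Put $h(\beta)=\frac{4\pi G\gamma}{3}\,\partial_\beta g$. Hamilton's equations give $\dot V=3hV$ and

$$\dot\beta=-4\pi G\gamma\,\dot\phi^2,\qquad \ddot\phi+3h\dot\phi+U_\phi=0,\qquad \rho:=\tfrac12\dot\phi^2+U=g(\beta).\tag{3}$$

For the choice (2), $h^2=\frac{8\pi G}{3}\rho\,(1-\rho/\rho_c)$. The volume does not appear in (3). This is the familiar scaling symmetry of flat cosmology [10].

### B. Basics of the $\theta$-deformation

The noncommutative model keeps (1) and adds the bracket

$$\{p,V\}=\theta .\tag{4}$$

This is the sign convention of [6], opposite to that of [5,7,8]. We allow either sign of $\theta$. The equations of motion are

$$\dot\beta=4\pi G\gamma\,\partial_V\mathcal H,\qquad \dot V=3hV-\theta\dot\phi,\qquad \dot\phi=\frac pV,\qquad \dot p=-VU_\phi+\theta\,\partial_V\mathcal H,\tag{5}$$

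where

$$\partial_V\mathcal H=\mathcal H/V-\dot\phi^2 .\tag{6}$$

Our $V$ is the variable called $V^{nc}$ in [5–8]. Those works mostly display a Darboux coordinate, which in our convention is

$$\tilde V=V+\theta\phi,\qquad \dot{\tilde V}=3hV.\tag{7}$$

This quantity depends on the choice of Darboux chart and on the origin of $\phi$. We therefore define the metric by $a=V^{1/3}$ and put $H=\dot V/3V$. Results for $\tilde V$ follow from (7).

Section II solves the model and characterizes its singularities. Section III treats the bounce and inflation. Section IV compares our results with the published numerical ones.

## II. Solving noncommutative effective LQC

Except in Theorem 1, we assume (2) and $U\ge0$, and we consider solutions that reach $\rho=\rho_c$. We place this event at $t=0$ and label quantities there by $B$, with $V_B>0$. Define

$$s=\frac{3t}{\gamma\lambda},\quad \psi=\sqrt{12\pi G}\,\phi,\quad \chi=\frac\pi2-\lambda\beta,\quad W(\psi)=\frac U{\rho_c},\quad v=\frac V{V_B},\quad \vartheta=\frac{\theta}{\sqrt{12\pi G}\,V_B}.$$

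A prime denotes $d/ds$. We write $u=\psi'$ and $n=3\int_0^th\,dt$, so that $\rho=\rho_c\cos^2\chi$ and $n'=\sin\chi\cos\chi$. The volume equation in (5) becomes

$$v'=n'v-\vartheta u,\qquad v(0)=1.\tag{8}$$

### A. The free case

For $U=0$ the equation for $\beta$ decouples and the model is explicitly solvable, as is known from [3,4,6]. With $u_B=1$ one has $\chi=\arctan s$ and $u=\cos\chi$, and (8) gives

$$v=\sqrt{1+s^2}\,\bigl(1-\vartheta\arctan s\bigr).\tag{9}$$

If $|\vartheta|<2/\pi$, the volume is positive and grows without bound in both time directions. If $|\vartheta|>2/\pi$, it vanishes at the finite time $s=\tan(1/\vartheta)$.

This contradicts the argument in [5,6,8] that boundedness of $\dot\phi=p/V$ excludes $V=0$. The argument fails because $p$ vanishes together with $V$. Using $\tilde V$ does not help. If (9) is continued through its zero, then $\tilde V/V_B=v+\vartheta\psi$ tends to $-\infty$, since $\psi$ grows only logarithmically.

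### B. Inclusion of a potential term

**Theorem 1.** *Let $g$ and $U$ be any $C^2$ functions and let $\theta\in\mathbb R$. On every solution of (1) and (5), the pair $(\beta,\phi)$ satisfies the commutative equations (3), and*

$$V(t)=e^{n(t)}\left[V(0)-\theta\int_0^te^{-n}\dot\phi\,dt\right],\qquad n(t)=3\int_0^t h\,dt.\tag{10}$$

*Conversely, every solution of (3), together with (10) and $p=V\dot\phi$, solves (1) and (5) for as long as $V>0$.*

*Proof.* Differentiating $p=V\dot\phi$ and using the equation for $V$ gives

$$\dot p=V\ddot\phi+3hV\dot\phi-\theta\dot\phi^2 .$$

The last equation of (5), combined with (6), gives

$$\dot p=-VU_\phi-\theta\dot\phi^2+\theta\,\mathcal H/V .$$

The terms $\theta\dot\phi^2$ cancel, leaving

$$\ddot\phi+3h\dot\phi+U_\phi=\theta\,\mathcal H/V^2 .\tag{11}$$

On the constraint surface the right side vanishes, and (6) gives $\dot\beta=-4\pi G\gamma\dot\phi^2$. This proves (3). The equation for $V$ is then linear with known coefficients, and (10) is its solution. Every step is reversible when $V>0$. ∎

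The theorem covers LQC, mLQC-I and mLQC-II alike. The friction coefficient in the Klein–Gordon equation is $3h$. It is not $3\dot V/3V$, as stated in [6,8]. For (2), the exact Friedmann equation is

$$\left(H+\frac{\theta\dot\phi}{3V}\right)^2=\frac{8\pi G}{3}\rho\left(1-\frac\rho{\rho_c}\right).$$

The cancellation has a geometric reason. A momentum deformation acts as a magnetic field on minisuperspace [11], here the $(\beta,\phi)$ plane. The constraint is homogeneous in $(V,p)$, so it already fixes the direction of motion in that plane. The magnetic force can change only the overall size of the momentum, which is the volume.

### C. Singularity resolution

In dimensionless form, (3) and (10) read

$$\chi'=u^2,\qquad u'=-n'u-\tfrac12W_\psi,\qquad u^2+W=\cos^2\chi,\tag{12}$$

$$v=e^n(1-\vartheta J),\qquad J(s)=\int_0^s e^{-n}u\,ds .\tag{13}$$

The function $J$ is computed entirely within commutative LQC. We discard the static solution $u_B=W_\psi(\psi_B)=0$, for which $V$ is constant.

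We need four elementary properties of (12).

1. Since $|u|\le\cos\chi$, solutions exist for all $s$ and have $|\chi|<\pi/2$.
2. Zeros of $u$ are simple, because $u=u'=0$ would force $u\equiv0$ by uniqueness. Hence $\chi$ is strictly increasing.
3. For $s\geq0$ we have $n'\ge\chi'\tan\chi$. With time reversal, this gives $e^n\ge1/\cos\chi$ for all $s$. Moreover $n\to\infty$ as $|s|\to\infty$, since either $|\chi|\to\pi/2$ or $|n'|$ has a positive limit.
4. For $s\ge s_1>0$ we have $|u|\le n'/\sin\chi(s_1)$, and therefore

$$\int_{s_1}^{s}e^{-n}|u|\,ds\le\frac{e^{-n(s_1)}-e^{-n(s)}}{\sin\chi(s_1)} .\tag{14}$$

In particular, $J$ is bounded and has limits at $s=\pm\infty$.

The zeros of $u$ divide $s>0$ into *legs*, on each of which $\psi$ is monotonic. Let $A_j=\int e^{-n}|d\psi|$ over the $j$-th leg, with $A_j=0$ if there is no such leg.

**Lemma 1.** *Let $\varsigma$ be the sign of $u$ on the first leg. The closure of the range of $\varsigma J$ on $s\ge0$ is $[\min(0,A_1-A_2),\,A_1]$. The same holds on $s\le0$ with the legs of the time-reversed solution.*

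*Proof.* For $j\ge2$, leg $j$ starts at a turning point, where $W=\cos^2\chi$. At all later times $W\le\cos^2\chi$ is strictly smaller, so the field never returns to that point. Thus leg $j+1$ retraces only part of leg $j$, and it does so at larger $n$. It follows that $A_{j+1}\le A_j$ for $j\ge2$. The contributions of successive legs to $J$ alternate in sign, which gives the stated range. Finally, (12) and $J=\int e^{-n}d\psi$ are invariant under $(s,\chi,u)\to(-s,-\chi,-u)$. ∎

**Theorem 2.** *The volume is positive for all times if and only if $\vartheta J(s)<1$ for all $s$. Otherwise the solution ends, in the past or the future, at a finite time $t_*$ where $V\to0$ and the Ricci scalar diverges as $(t-t_*)^{-2}$, although $\rho\le\rho_c$.*

*For every $\theta\neq0$ and all field data with $\dot\phi_B\ne0$, this singularity occurs whenever $V_B$ is small enough.*

*Proof.* The criterion follows from (13). At a first zero $s_*$ of $v$, equation (8) gives $v'=-\vartheta u$. If $u(s_*)=0$, then $v''=-\vartheta u'\ne0$. So the zero has order one or two. Since

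$$R=2\,\ddot V/V-\tfrac23(\dot V/V)^2,$$

the product $(t-t_*)^2R$ tends to $-2/3$ or $4/3$, respectively. If $u_B\ne0$, then $J$ takes both signs near $s=0$, so $\vartheta J$ reaches $1$ once $|\vartheta|$ is large enough. ∎

By Lemma 1, the critical values of $\vartheta$ are fixed by at most two legs on each side of $t=0$.

## III. Bounce and inflation in noncommutative effective LQC

We use the following notions.

- The potential fraction at maximal density is $F_B=W(\psi_B)$. Following [6,12], one speaks of extreme kinetic energy domination (EKED) for $F_B<10^{-4}$, kinetic energy domination (KED) for $10^{-4}<F_B<1/2$, and potential energy domination (PED) for $F_B>1/2$. Our results cover all three.

- Between two given times, $N=\int H\,dt$ is the number of e-folds and $N_0=\int h\,dt$ is its commutative value.

- $M$ denotes the supremum of $|J(s)|$ over all $s$ and all data with $u_B^2+W(\psi_B)=1$. It depends only on $W$.

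- Suppose $W(\psi)<1$ and $W_\psi(\psi)\neq0$. Let $d(\psi)\in(0,\infty]$ be the distance from $\psi$ to the set $\{W=1\}$, measured in the direction in which $W$ increases at $\psi$. We call $W$ *admissible* if, at all such points,

$$|W_\psi|\,\min\{d,2\}\le1-W .\tag{15}$$

Every convex $W\geq0$ is admissible, because convexity gives $W+|W_\psi|\,d\le1$.

The Starobinsky potential $W=W_0(1-e^{-2\psi/3})^2$ is admissible for $W_0\le3/5$. Indeed, it is convex on $\psi\le0$, while on $\psi>0$ we have $2|W_\psi|\le2W_0/3\le1-W_0$. Realistic values of $W_0$ are of order $10^{-12}$.

### A. A threshold valid for all initial data

**Theorem 3.**

*(a) If $W$ is admissible, then*

$$M\le C_*:=\int_0^\infty\frac{d\sigma}{\cosh^{2/3}\sigma}=\frac{\sqrt\pi\,\Gamma(1/3)}{2\,\Gamma(5/6)}=2.103\ldots$$

*(b) Suppose $W$ is convex and $|W_\psi|\le2\delta$ wherever $W\le1$, with $0<\delta\le5\times10^{-4}$. Then*

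$$M\le\frac\pi2\,\bigl(1-10\sqrt\delta\bigr)^{-1/2}.$$

*(c) Let $U=\frac12m^2\phi^2$, so that $W=\mu^2\psi^2$ with $\mu=m\gamma\lambda/3$. Then $M\to\pi/2$ as $\mu\to0$. For $\mu\le2.3\times10^{-7}$ we have $1.570<M<1.575$.*

*Proof.* For the upper bounds, Lemma 1 shows that it suffices to bound $A_j$ on an arbitrary leg.

**A Riccati equation.** Let $\sigma$ be the distance travelled by $\psi$ from the start of the leg. Inside the leg, put

$$r=\frac{dn}{d\sigma}=\frac{\sin\chi\cos\chi}{|u|}\geq0,\qquad E=1-W .$$

Since $n\ge0$ at the start of the leg,

$$A_j\le\int\exp\Bigl(-\int_0^\sigma r\Bigr)\,d\sigma .\tag{16}$$

From (12), $\chi_\sigma=|u|$ and $\frac12(u^2)_\sigma=-ru^2-\frac12W_\sigma$. Therefore

$$r_\sigma=\cos2\chi+r^2+\frac{rW_\sigma}{2u^2},\qquad E=u^2+\sin^2\chi=u^2\left(1+\frac{r^2}{\cos^2\chi}\right).\tag{17}$$

The inequality $|u|\le\cos\chi$ implies $\sin\chi\le r$. Wherever $r<1$, we thus have $\cos2\chi+r^2\ge1-r^2$ and $E/u^2\le1/(1-r^2)$. With $D=\max(0,-W_\sigma)/E$, equation (17) then gives

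$$r_\sigma\ge1-r^2-\frac{D\,r}{2(1-r^2)}\qquad(r<1).\tag{18}$$

The right side decreases with $r$.

**Comparison.** Let $\ell(\sigma)$ be $C^1$ with $\ell(0)=0$. If $r_\sigma\ge\ell_\sigma$ at every point where $r<\ell$, then $r\ge\ell$ throughout.

To see this, suppose $r<\ell$ at some $\sigma_1$, and take the maximal interval $(\sigma_0,\sigma_1]$ on which $r<\ell$. There $r-\ell$ is nondecreasing, so it stays below a negative constant. But its lower limit at $\sigma_0$ is nonnegative, a contradiction.

**Part (a).** The leg lies in $\{W<1\}$, except possibly at its starting point. Hence $d\ge\sigma$ wherever $W_\sigma<0$, and (15) gives $D\le1/\min(\sigma,2)$.

Take $\ell=\frac23T$ with $T=\tanh\sigma$. Then $1-\ell^2-\ell_\sigma=\frac13(1+\frac23T^2)$. By (18), the comparison applies provided that

$$\frac{T}{\min(\sigma,2)}\le\Bigl(1+\tfrac23T^2\Bigr)\Bigl(1-\tfrac49T^2\Bigr).$$

The right side is at least $1-\frac2{27}T^2$. For $\sigma\ge2$ the left side is at most $1/2$. For $\sigma<2$ we use $\sigma\ge T+T^3/3$, which gives $T/\sigma\le1-T^2/4$. The inequality holds in both cases, so

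$$r\ge\tfrac23\tanh\sigma .\tag{19}$$

Inserting this in (16) gives $A_j\le C_*$.

**Part (b).** Let $E_0\geq 0$ be the value of $E$ at the start of the leg. There are two cases.

Suppose first that $E_0\ge1/100$. At a point where $W_\sigma<0$, convexity shows that $W$ has been decreasing since the start of the leg. So $E\ge E_0$ there, and $D\le200\delta$ everywhere.

Put $k^2=1-10\sqrt\delta$ and $\ell=k\tanh k\sigma$. Where $r<\ell$, inequality (18) gives

$$r_\sigma\ge1-\ell^2-\frac{100\,\delta}{1-k^2}=k^2-\ell^2=\ell_\sigma .$$

Hence $r\ge\ell$, and $A_j\le\int_0^\infty\operatorname{sech}k\sigma\,d\sigma=\pi/2k$.

Suppose now that $E_0<1/100$. For $\sigma\le10$ we have $\sin^2\chi\le E\le E_0+20\delta\le1/50$. Concavity of $E$ gives $-W_\sigma\le E/\sigma$. Using (17) directly,

$$r_\sigma\ge0.96-\frac r{2\sigma}+r^2\Bigl(1-\frac{r}{1.96\,\sigma}\Bigr).$$

This is at least $0.64$ wherever $r<0.64\,\sigma$. By comparison, $r\ge0.64\,\sigma$ for $\sigma\le10$. For $\sigma\ge10$, inequality (19) gives $r>1/2$. Therefore

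$$A_j\le\tfrac12\sqrt{\pi/0.32}+2e^{-32}<1.567<\pi/2 .$$

**Part (c).** Part (b) applies with $\delta=\mu$. It gives $\limsup_{\mu\to0}M\le\pi/2$, and $M<1.575$ for $\mu\le2.3\times10^{-7}$.

For the lower bound, take $\psi_B=0$ and $u_B=1$, so that $\sigma=\psi$ on the first leg. From $\chi_\sigma\le\cos\chi$ we get $\cos\chi\ge\operatorname{sech}\sigma$ and $\sin\chi\le\tanh\sigma$.

Choose $L$ such that $q^2:=1-\mu^2L^2\cosh^2L>0$. For $\sigma\le L$,

$$\frac{u^2}{\cos^2\chi}=1-\frac{\mu^2\sigma^2}{\cos^2\chi}\ge q^2 .$$

So the leg extends past $\sigma=L$, and $r\le q^{-1}\tanh\sigma$ up to that point. Hence

$$M\ge A_1\ge\int_0^L(\cosh\sigma)^{-1/q}\,d\sigma .$$

Letting $\mu\to0$ and then $L\to\infty$ gives $\liminf M\ge\pi/2$.

For $\mu\le2.3\times10^{-7}$, take $L=8$. Then $1/q-1<4\times10^{-6}$, and the integral is at least

$$(1-3.2\times10^{-5})\,\bigl(\pi/2-2e^{-8}\bigr)>1.570 .\qquad∎$$

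If $M|\vartheta|<1$, equation (13) gives $V\ge(1-M|\vartheta|)V_B$ for all times. The spacetime is then causally geodesically complete and $H$ is bounded. For an even potential, singular solutions exist whenever $M|\vartheta|>1$, for either sign of $\theta$.

The mass $m=1.26\times10^{-6}\,m_{\rm Pl}$ used in [6] corresponds to $\mu\simeq2.27\times10^{-7}$. In Planck units we obtain

$$|\theta|\le3.89\,V_B\ \Rightarrow\ \text{no singularity for any field data},$$

$$|\theta|\ge3.92\,V_B\ \Rightarrow\ \text{a singularity for some field data}.$$

For the Starobinsky potential, and for a quadratic potential of any mass, $|\theta|\le2.91\,V_B$ suffices to exclude singularities.

Some condition on the potential is necessary for a uniform bound. Given $b>0$, prescribe $u=\varepsilon e^{b\psi}$ and $\chi=\varepsilon(e^{b\psi}-1)/b$ on $0\le\psi\le b$, and define $W=\cos^2\chi-u^2$ there. For small $\varepsilon$, this $W$ extends to a smooth nonnegative potential, and (12) holds. Since $r\le\chi/u<1/b$, we get $M\ge(1-e^{-1})\,b$, which is arbitrarily large.

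### B. The bouncing stage

For a nonsingular solution, (7) shows that $\tilde V$ has a single minimum, at $t=0$. Theorem 3 thus supplies the hypothesis missing from the single-bounce statement of [5,6,8]. The volume $V$ itself behaves differently.

**Proposition 1.**

*(a) Fix field data with $u_B\ne0$. For small $|\vartheta|$ there is exactly one bounce, and it occurs at the density*

$$\rho=\rho_c\bigl[1-\vartheta^2u_B^2+O(|\vartheta|^3)\bigr].$$

*(b) For the quadratic potential and every $\theta\ne0$, there is a nonempty open set of nonsingular solutions with at least two bounces.*

*Proof.* At a stationary point of $v$ we have $n'v=\vartheta u$. Differentiating (8) and using (12) gives, at such a point,

$$v''=v\,\bigl(u^2\cos2\chi+n'^2\bigr)+\tfrac12\vartheta W_\psi=v\,\bigl[u^4+W(1-W)\bigr]+\tfrac12\vartheta W_\psi .\tag{20}$$

(a) Since $J$ is bounded, $v\ge1/2$ for small $|\vartheta|$. By (8), $v'$ then has the sign of $\chi$ wherever $|\sin\chi|>2|\vartheta|$. Stationary points therefore exist, and all of them have $s=O(\vartheta)$.

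At these points the bracket in (20) tends to $u_B^2>0$ as $\vartheta\to0$. Each of them is a strict minimum, so there is only one. It satisfies $\sin\chi=\vartheta u/(v\cos\chi)=\vartheta u_B+O(\vartheta^2)$.

(b) Choose $V_B$ so that $C_*|\vartheta|<1$. Take $u_B=0$ and $\psi_B=\pm1/\mu$, with the sign for which $\vartheta W_\psi<0$. By (20), $s=0$ is a strict local maximum of $v$. Also $v\ge(1-C_*|\vartheta|)e^n\to\infty$ as $|s|\to\infty$.

So there are $0<s_1<s_2$ with $v(\pm s_1)<v(0)<v(\pm s_2)$. These inequalities force a local minimum on each side of $s=0$, and they persist for nearby data. ∎

### C. The transition and slow-roll stages

By Theorem 1, every event defined through the field occurs at the same time and field value for all $\theta$, provided no singularity intervenes. This includes kinetic–potential equality, the onset of slow roll, and the end of inflation defined by $P/\rho=-1/3$. Only the amount of expansion between these events can change.

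**Theorem 4.** *Let $U\ge0$. Let $t_1>0$ be a time with volume $V_1>0$ and density $\rho_1$, and suppose that*

$$\varepsilon_1:=\frac{|\theta|}{V_1\sqrt{12\pi G\,(1-\rho_1/\rho_c)}}<1 .$$

*Then $V$ increases for all $t\ge t_1$. Counting e-folds from $t_1$, we have at all later times*

$$\left|\frac Hh-1\right|\le\varepsilon_1\frac{V_1}{V},\qquad |N-N_0|\le-\tfrac13\ln(1-\varepsilon_1).\tag{21}$$

*If $W$ is admissible and $|\vartheta|\le1/4$, then for all field data:*

- *$|N-N_0|<1/4$ between $t=0$ and any other time;*
- *$|N-N_0|<2\times10^{-6}$ between any $t_1>0$ with $\rho_1\le10^{-10}\rho_c$ and any later time.*

*Proof.* Note that $\varepsilon_1=|\vartheta|/(v_1\sin\chi_1)$. Integrating (8) from $s_1$ and using (14) gives

$$\left|\frac{v}{v_1}\,e^{-(n-n_1)}-1\right|\le\varepsilon_1\bigl(1-e^{-(n-n_1)}\bigr).$$

This yields the bound on $N-N_0$. It also yields $v/v_1\ge(1-\varepsilon_1)e^{n-n_1}+\varepsilon_1\ge1$.

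Next, $H/h-1=-\vartheta u/(n'v)$ and $|u|\le n'/\sin\chi_1$. This proves the first bound in (21), and with it $H>0$.

For the last two claims, (13) shows that, counted from $t=0$,

$$N-N_0=\tfrac13\ln(1-\vartheta J).\tag{22}$$

Its absolute value is at most $-\frac13\ln(1-C_*/4)<1/4$. Finally, $v_1\ge(1-C_*|\vartheta|)/\cos\chi_1$ implies

$$\varepsilon_1\le\frac{|\vartheta|}{1-C_*|\vartheta|}\sqrt{\frac{\rho_1}{\rho_c-\rho_1}}<5.3\times10^{-6},$$

and (21) completes the proof. ∎

The lasting effect of the deformation is only a rescaling of each branch. Let $\bar V_\pm=V_B[1-\vartheta J(\pm\infty)]\,e^n$, which solve the commutative volume equation. By (14),

$$|V-\bar V_\pm|\le\frac{|\theta|}{\sqrt{12\pi G\,(1-\rho/\rho_c)}}\qquad(\pm t>0).$$

### D. The probability of inflation

The symplectic form of the deformed model is

$$\omega=\frac{(dV+\theta\,d\phi)\wedge d\beta}{4\pi G\gamma}+dp\wedge d\phi .$$

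On the surface $\rho=\rho_c$ we have $d\beta=0$. The Liouville measure on solutions reaching this surface is therefore $|\dot\phi_B|\,dV_B\,d\phi_B$, independently of $\theta$.

Consider the quadratic potential with a cutoff $V_B\le V_{\max}$. By Theorem 3, the singular solutions make up a fraction at most $C_*|\theta|/(\sqrt{12\pi G}\,V_{\max})$ of this measure. On all other solutions the inflaton follows its commutative trajectory for all time.

As $V_{\max}\to\infty$, every property of the inflaton trajectory thus has its commutative probability, computed with $|\dot\phi_B|\,d\phi_B$. In particular, the estimate of Ashtekar and Sloan [12] applies unchanged. They found that the probability of missing the observationally required slow-roll phase is below $3\times10^{-6}$. This answers the genericness question left open in [5].

## IV. Discussion

### A. Regarding the EKED

The table in [6] shows a $\theta$-dependent inflaton, and a loss of about ten e-folds at $\theta=0.05$. Theorem 1 excludes any $\theta$-dependence of the inflaton on solutions of the constraint. It likewise excludes the slight dependence reported in [7] for exact solutions of the Hamiltonian stated there.

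The data of [6] point to a cause. The commutative run has $H_{\max}=1/(2\gamma\lambda)=0.5$, so $\gamma\lambda=1$. With $G=1$ this gives $\rho_c=3/8\pi\simeq0.12$, and these values are stated explicitly in [8]. The chosen velocity $\dot\phi_B=0.8$ has kinetic energy $0.32>\rho_c$, so the constraint is violated. The force $\theta\mathcal H/V^2$ in (11) then survives. We have not tried to reproduce the tabulated values.

For comparison, the density $10^{-10}\rho_c$ in Theorem 4 corresponds to $h\simeq1.9\times10^{-5}\,m_{\rm Pl}$ for the standard $\rho_c$. This exceeds the Hubble rates listed in [6] at the onset of slow roll. On such solutions, with $|\vartheta|\le1/4$, the length of slow-roll inflation changes by less than $2\times10^{-6}$ e-folds.

### B. Regarding the KED and PED

In these regimes [6] reports tall, narrow peaks of the Hubble rate. They can be traced to the use of $\tilde V$, as the following leading-order estimate shows.

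Suppose $\tilde V_B$ is held fixed and the shift $|\theta\phi_B|$ dominates $V_B$. Then $\Lambda=V_B/\tilde V_B$ is large and proportional to $|\theta|$. Near $t=0$, equation (7) gives

$$\tilde V/\tilde V_B\simeq1+\tfrac12\Lambda u_B^2s^2 .$$

The rate $\dot{\tilde V}/3\tilde V$ therefore peaks at a time $t_{\rm p}\propto|\theta|^{-1/2}$, with height $1/(3t_{\rm p})$. At late times, the e-fold number defined by $\tilde V$ exceeds $N$ by $\frac13\ln\Lambda$.

The KED values published in [6] for $\theta=0.05$ and $\theta=0.1$ agree with these predictions.

| Quantity | Prediction | From [6] |
|---|---|---|
| Peak height times $t_{\rm p}$, for $\theta=0.05$ | $1/3$ | $95.137\times3.503\times10^{-3}=0.333$ |
| Ratio of peak heights | $\sqrt2$ | $134.544/95.137=1.414$ |
| Difference in e-folds | $\frac13\ln2=0.231$ | $131.972-131.741=0.231$ |

The PED peak times in [6] also have the predicted ratio, $6.32/4.47=1.414$.

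### C. Regarding perturbations and extensions

The dimensionless dynamics depends on $\theta$ only through $\theta/V_B$. One may therefore not set $V_B=1$ at fixed $\theta$ without loss of generality, and the background evolution cannot bound $\theta$ separately. In a noncompact universe, the deformation disappears when the fiducial cell is enlarged at fixed $\theta$.

Reference [6] suggests that $\theta$ might affect primordial perturbations. We have not computed spectra. Our results do show that a mode equation built from $a$, $\beta$, $\phi$ and $\dot\phi$ can depend on $\theta$ only through the factor $(1-\vartheta J)^{1/3}$ in $a$. This factor approaches a constant as $1/V$, which points to the vicinity of the bounce as the place to look for an imprint.

The decoupling is special to a single field. With several fields and $\{p_i,V\}=\theta_i$, the computation leading to (11) leaves the transverse force $[(\theta\cdot\dot\phi)\dot\phi_i-|\dot\phi|^2\theta_i]/V$. Theorems 2–4 have been proved only for the standard function (2), and we do not claim that $C_*$ is optimal.

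In summary: *i)* the inflaton dynamics of noncommutative effective LQC is exactly the commutative one; *ii)* the volume stays positive exactly when $\vartheta J<1$ throughout, which for a light quadratic inflaton gives the asymptotically sharp threshold $|\theta|/V_B=2\sqrt{12\pi G}/\pi$; *iii)* below this threshold, the correction to the expansion is given by (22) and becomes constant at the rate $1/V$.
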